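# Any number of conduction electrons localized by a charged magneto-acceptor: $A^{n-}$ centers in quantum wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theory is given of $A^{n-}$ centers, in which a negative acceptor ion in a quantum well holds $n$ conduction electrons in a perpendicular magnetic field. Earlier treatments were variational and limited to $n\le2$. Including all Landau levels, we prove for every $n$ that, above an explicit field, the lowest band of $n$-electron states ends in an isolated level localized at the ion. In a well of finite width at strong fields, this level is identified for every $n$ and every spin with the most compact Slater determinant. For $n\le4$, the range inferred from transport data, this determinant is the highest state of the lowest Landau level at any field and for any decreasing potentials. The number of electrons that an ion can hold below the next Landau band is limited. In an ideal layer it grows as $B^{1/3}$, with a coefficient that we determine.

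## I. INTRODUCTION

A negative ion repels conduction electrons, and in a bulk semiconductor it only scatters them. In a quantum well with a magnetic field along the growth direction the kinetic energy is quantized, so an electron near the ion cannot freely turn its potential energy into motion and leave. Kubisa and Zawadzki [1] showed that the electron then has discrete repulsive energies above the Landau levels. These $A^{1-}$ centers have been seen in luminescence, cyclotron resonance and transport, as reviewed in Ref. [2].

Kubisa *et al.* [3] extended the description to two electrons, using a two-parameter trial function. They inferred from the boil-off effect that one ion localizes up to four electrons, and argued qualitatively that the number is unlimited. They left the theory for three or more electrons open, and to our knowledge it has remained so.

The difficulty is not only the number of particles. A variational minimum bounds a repulsive energy from above. A center protected against break-up, however, must lie *above* the energies of all its fragments and below the next Landau band. One therefore has to find the highest state of a many-electron band.

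A related problem arises in quantum dots. There the most compact determinant, the maximum density droplet, is known to be an eigenstate within the lowest Landau level (LLL) [4,5]. For free polarized electrons, Wójs and Quinn [6] expected it to have the highest energy, on the evidence of numerical spectra. We know of no general proof.

In Section II we establish four results.

1. An isolated $A^{n-}$ level exists for every $n$ above an explicit field, with Landau level mixing included.
2. In a finite well at strong fields, it is the level of the compact determinant, for every $n$ and spin.
3. For $n\le4$, the compact determinant is the highest LLL state at every field.
4. In an ideal layer, the number of electrons held below the next band follows a sharp $B^{1/3}$ law.

Section III relates these results to the published data, and Sections IV and V contain a discussion and a summary.

## II. THEORY

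We keep the model of Ref. [3], in which all electrons occupy the lowest electric subband $f(z)$. Lengths are measured in effective Bohr radii and energies in $2Ry^*$. The cyclotron energy is then $\gamma=\hbar\omega_c/2Ry^*$ and the magnetic length is $\ell=\gamma^{-1/2}$. Counting energies from the LLL,

$$H=K+V,\qquad K=\sum_j\Big[\tfrac12(\mathbf p_j+\mathbf A_j)^2-\tfrac\gamma2\Big],\qquad V=\sum_ju(\rho_j)+\sum_{i<j}w(\rho_{ij}).\tag{1}$$

The pair term of $V$ is denoted by $W$. For a *finite well*, with the ion at $z_0$,

$$u(\rho)=\int\frac{f^2(z)\,dz}{\sqrt{\rho^2+(z-z_0)^2}},\qquad w(\rho)=\iint\frac{f^2(z)f^2(z')\,dz\,dz'}{\sqrt{\rho^2+(z-z')^2}},\tag{2}$$

where $f$ is bounded and Lipschitz continuous and $f(z_0)\ne0$. For an *ideal layer*, $u=w=1/\rho$.

Unless one of these cases is specified, we assume only that $u$ and $w$ are positive, nonincreasing, at most $1/\rho$, and asymptotic at infinity to positive multiples of negative powers of $\rho$. This also covers an ideal layer with Thomas–Fermi or gate screening.

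We fix the spin populations $n_\uparrow\ge n_\downarrow$, with $n=n_\uparrow+n_\downarrow$, so the Zeeman energy is a constant and is omitted. We put $g=1$ if $n_\downarrow=0$ and $g=2$ otherwise, and $N_p=n(n-1)/2$.

The total angular momentum $M$, counted positive in the LLL, is conserved. At fixed $M$, the operator $K$ is a harmonic oscillator shifted by a constant. Hence $H$ has discrete levels $\lambda_{M,1}\le\lambda_{M,2}\le\dots$, and its eigenfunctions decay exponentially together with their gradients [7].

Let $d_M$ be the number of LLL states with this $M$, and $E_M$ the largest expectation value of $V$ among them. Since $V\ge0$, the min-max principle gives

$$\lambda_{M,d_M}\le E_M,\qquad\lambda_{M,d_M+1}\ge\gamma.\tag{3}$$

The first $d_M$ levels of all sectors form the *lowest band*. Its top is

$$\mathcal E=\sup_M\lambda_{M,d_M}\le E\equiv\sup_ME_M .$$

The next band begins at $\gamma$, the energy of $n$ distant electrons of which one is in the first excited Landau level.

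### A. Existence of the center

By the Pauli principle, the density of any LLL state is at most $g\gamma/2\pi$. The same holds for the remaining electrons when the positions and spins of some are fixed, because the remaining ones are still in an antisymmetric LLL state. Such a density, with at most $n$ electrons, creates a potential no larger than that at the center of a uniform disc, which is $(2gn\gamma)^{1/2}$. Therefore

$$E\le(1+n/2)(2gn\gamma)^{1/2},\qquad\text{so that}\quad\mathcal E<\gamma\quad\text{if}\quad\gamma>\tfrac12gn(n+2)^2.\tag{4}$$

Suppose that $\mathcal E<\gamma$. By Eq. (3) there is no spectrum in $(\mathcal E,\gamma)$. We show that $\mathcal E$ is not in the essential spectrum, adapting the geometric proofs of the HVZ and Zhislin theorems [8] to the lower edge of a gap.

*First step.* Every point $\lambda<\gamma$ of the essential spectrum is a sum of eigenvalues of clusters. One cluster, possibly empty, is at the ion, and at least one is free.

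To see this, take normalized $\psi_k$ tending weakly to zero, with $\|(H-\lambda)\psi_k\|\to0$. Their kinetic energies are bounded. By local compactness, their weight in the configuration-space ball $|x|\le2R_k$ tends to zero for some $R_k\to\infty$.

We use the Ruelle–Simon partition $\sum_CJ_C^2=1$ [8], where $C$ runs over nonempty sets of electrons. Each $J_C$ is smooth for $x\ne0$, homogeneous of degree zero, and symmetric within $C$ and within its complement. On its support, the electrons of $C$ are at a distance at least $\mathrm{const}\cdot|x|$ from the ion and from the other electrons.

Multiply $\psi_k$ by $J_C$ and by a smooth cutoff that vanishes for $|x|\le R_k$ and equals one for $|x|\ge2R_k$. For some $C$, along a subsequence, the norm stays bounded below. The commutator with $K$ contributes $O(1/R_k)$, and the interaction of $C$ with the rest tends to zero. Thus $\lambda$ is the sum of a spectral point of the free cluster $C$ and one of the remaining system.

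If either point is not an eigenvalue, we repeat the argument. For a free cluster we first separate the center of mass, whose energy is a multiple of $\gamma$ and hence zero, and then work in the relative coordinates. The process ends after finitely many steps.

*Second step.* Choose the cluster eigenfunctions with definite angular momenta, so that they decay exponentially. Move the $j$th free cluster by a magnetic translation to the point $(jR,0)$. Cut off every cluster smoothly at radius $\sqrt R$ about its center, and antisymmetrize the product. The terms of the resulting function $\Phi$ have disjoint supports.

On these supports the intercluster energy is $s(R)[1+o(1)]$, where $s(R)>0$ is the energy of the corresponding point charges. It decays as a power of $R$, while the cutoff errors are exponentially small in $\sqrt R$. Hence

$$\|(H-\lambda-s)\Phi\|=o(s)\,\|\Phi\|,$$

and $H$ has spectrum in $(\lambda,\lambda+2s)$ for all large $R$. This is impossible for $\lambda=\mathcal E$, which proves the first result.

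**Result 1.** *Whenever $\mathcal E<\gamma$, and in particular under condition (4), the top of the lowest band is an isolated eigenvalue of finite multiplicity. All $n$ electrons in it are exponentially localized at the ion.*

We call this state the $A^{n-}$ center.

### B. The compact state

An LLL function is a polynomial of degree $M$ in $\xi_j=(x_j-iy_j)/\sqrt2\,\ell$, times a Gaussian. The smallest possible degree, $M_0$, belongs to the single state

$$\Psi_c\propto\prod_{i<j\in\uparrow}(\xi_i-\xi_j)\prod_{i<j\in\downarrow}(\xi_i-\xi_j)\;e^{-\sum_j|\xi_j|^2/2}.\tag{5}$$

For $(n_\uparrow,n_\downarrow)=(1,1)$, this is the trial function of Ref. [3] with both widths equal to $\ell$.

Let $u_m$ be the mean of $u$ in the orbital $\xi^m$. Let $w_m$ be the mean of $w$ for a pair with relative angular momentum $m$, the Haldane pseudopotential [9]. Both sequences decrease strictly to zero. The energy of $\Psi_c$ is

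$$E_c=\sum_\sigma\sum_{m<n_\sigma}u_m+\sum_mp_mw_m,\tag{6}$$

where $p_m$ is the mean number of pairs with relative angular momentum $m$.

The operator $t^{m_{12}}$ replaces $\xi_{1,2}$ by $\frac{1+t}2\xi_{1,2}+\frac{1-t}2\xi_{2,1}$, and exchange acts as $(-1)^{m_{12}}$. It follows that

$$\sum_mp_mt^m=\sum_{a<n_\uparrow,\;b<n_\downarrow}G_{ab}(t)+\sum_\sigma\sum_{a<b<n_\sigma}\big[G_{ab}(t)-G_{ab}(-t)\big],\tag{7}$$

$$G_{ab}(t)=\sum_k\binom ak\binom bk\Big(\frac{1-t}2\Big)^{2k}\Big(\frac{1+t}2\Big)^{a+b-2k}.$$

Table I lists the cases $n\le4$.

**Table I.** Pair numbers of the compact states. The last column gives $E_c$ for an ideal layer in units of $e^2/\epsilon\ell$. In these units $w_m=\frac{\sqrt\pi}2\binom{2m}m4^{-m}$ and $u_m=\sqrt2\,w_m$.

| $(n_\uparrow,n_\downarrow)$ | $p_0$ | $p_1$ | $p_2$ | $p_3$ | $p_5$ | $E_c$ |
|---|---|---|---|---|---|---|
| (1,0) | 0 | 0 | 0 | 0 | 0 | 1.253 |
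| (1,1) | 1 | 0 | 0 | 0 | 0 | 3.393 |
| (2,0) | 0 | 1 | 0 | 0 | 0 | 2.323 |
| (2,1) | 3/2 | 3/2 | 0 | 0 | 0 | 5.127 |
| (3,0) | 0 | 9/4 | 0 | 3/4 | 0 | 3.555 |
| (2,2) | 5/2 | 3 | 1/2 | 0 | 0 | 7.471 |
| (3,1) | 7/4 | 13/4 | 1/4 | 3/4 | 0 | 6.885 |
| (4,0) | 0 | 29/8 | 0 | 7/4 | 5/8 | 4.969 |

The acceptor term is diagonal in the determinants of orbitals $\xi^m$, and it is largest in $\Psi_c$. Consequently, *if $\Psi_c$ also maximizes $W$*, then

$$E_M\le E_c-\delta\quad(M>M_0),\qquad\delta=\min_{\sigma:\,n_\sigma>0}\big(u_{n_\sigma-1}-u_{n_\sigma}\big)>0.\tag{8}$$

Landau level mixing is controlled by Temple's inequality [10], which applies because $\lambda_{M_0,2}\ge\gamma$. If $E_c<\gamma$ and $\Sigma^2$ is the variance of $V$ in $\Psi_c$, then

$$E_c-\frac{\Sigma^2}{\gamma-E_c}\le\lambda_{M_0,1}\le E_c.\tag{9}$$

When Eq. (8) holds and $\Sigma^2<\delta(\gamma-E_c)$, the center is therefore the nondegenerate level $\lambda_{M_0,1}$. Since its kinetic energy is at most $E_c$, its squared overlap with $\Psi_c$ is at least $1-E_c/\gamma$.

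For an ideal layer $\Sigma$ can be infinite. One then applies the lower bound to $\min(V,a\sqrt\gamma)$ and lets first $\gamma$ and then $a$ tend to infinity. This gives $\lambda_{M_0,1}=E_c-o(\sqrt\gamma)$, while $\delta\propto\sqrt\gamma$, so the same conclusion follows from Eq. (8) at strong fields.

### C. Any number of electrons in a finite well

At distances smaller than the well width the potentials (2) are logarithmic. We first show that every normalized LLL state $\Psi$ satisfies

$$\Big\langle\sum_{i<j}\ln|\xi_i-\xi_j|^2\Big\rangle_\Psi\ge\Big\langle\sum_{i<j}\ln|\xi_i-\xi_j|^2\Big\rangle_{\Psi_c}.\tag{10}$$

The operator conserves $M$. We may thus take $\Psi=P\Psi_c$, with $P$ a homogeneous polynomial that is symmetric within each spin group.

The density $|\Psi_c|^2$ is the joint eigenvalue density of two independent matrices, of sizes $n_\uparrow$ and $n_\downarrow$, with independent standard complex Gaussian entries [11]. Both $P$ and $D=\prod_{i<j}(\xi_i-\xi_j)^2$ are symmetric in the eigenvalues of each matrix. They are therefore polynomials in the matrix entries, and $P$ remains homogeneous.

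We now use a theorem of Barthe and Cordero-Erausquin [12]. Let $F_1,F_2$ be continuous plurisubharmonic functions on $\mathbb C^N$ of at most polynomial growth, with $F_1$ invariant under a common phase rotation of the variables. Then $\langle F_1F_2\rangle\ge\langle F_1\rangle\langle F_2\rangle$ for the standard complex Gaussian measure. Taking $F_1=|P|^2$ and $F_2=\ln(|D|^2+\varepsilon)$, and letting $\varepsilon\to0$, gives Eq. (10).

Each potential in Eq. (2) has the form $\int q(z)(\rho^2+z^2)^{-1/2}dz$, with $q$ a Lipschitz probability density. Subtracting $q(0)$ on $|z|<1$ gives

$$u=-\alpha\ln\rho^2+r_u(\rho),\qquad w=-\beta\ln\rho^2+r_w(\rho),\qquad\alpha=f^2(z_0),\quad\beta=\int f^4dz.\tag{11}$$

The remainders are continuous on $[0,\infty)$ and grow at most logarithmically. By dominated convergence, as $\gamma\to\infty$,

$$u_m-u_{m+1}\to\frac\alpha{m+1},\qquad w_m-w_{m+1}\to\frac\beta{m+1}.$$

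Consider first $M\ge nm_1$, with a fixed $m_1\ge n$. Every determinant then contains an orbital with $m\ge m_1$. Its acceptor energy is below that of $\Psi_c$ by at least $u_{n-1}-u_{m_1}$. The pair energy exceeds that of $\Psi_c$ by at most $N_p(w_0-w_{2n})$, because all pairs in $\Psi_c$ have $m<2n$.

The first quantity tends to $\alpha\sum_{k=n}^{m_1}1/k$, and the second to a limit independent of $m_1$. We fix $m_1$ so that the first limit exceeds the second by $2\alpha$. For large $\gamma$, all these sectors then satisfy $E_M\le E_c-\alpha$.

There remain finitely many sectors, each of finite dimension. In them the matrix of $W$, after subtraction of a common constant, converges to that of $-\beta\sum\ln|\xi_i-\xi_j|^2$. By Eq. (10), its largest eigenvalue exceeds its value in $\Psi_c$ by at most $o(1)$. Also, $\delta\to\alpha/n_\uparrow$. Altogether,

$$E_M\le E_c-\alpha/n_\uparrow+o(1)\quad\text{uniformly for }M>M_0 .$$

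Finally, Eq. (11) gives $E_c=O(\ln\gamma)$ and $\Sigma^2=O(1)$, so Eqs. (3) and (9) apply.

**Result 2.** *In a finite well, for every $(n_\uparrow,n_\downarrow)$ and all sufficiently strong fields, the $A^{n-}$ center is nondegenerate. It is separated from the rest of the spectrum by at least $\alpha/n_\uparrow-o(1)$. Its overlap with $\Psi_c$ tends to one, and*

$$\mathcal E=E_c-O(1/\gamma),\qquad E_c=\big[n\alpha+\tfrac12n(n-1)\beta\big]\ln\gamma+O(1),\tag{12}$$

*where $E_c$ is given exactly by Eqs. (6) and (7).*

### D. Up to four electrons at any field

Let $C_r$ be the operator counting pairs with $m_{ij}\le r$. In the LLL,

$$W=\sum_r(w_r-w_{r+1})\,C_r .$$

It suffices to show that $\Psi_c$ maximizes every $C_r$, that is, $C_r\le p_0+\dots+p_r$ with the values of Table I. The $C_r$ do not act on the center of mass, so we consider homogeneous polynomials of degree $L$ in the relative coordinates.

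A pair with even $m$ is a spin singlet. At total spin $S$, the number of singlet pairs is $n(n+2)/8-S(S+1)/2$. This settles $n=2$, and also the case (2,1), where $C_0\le3/2$ and $C_1\le3$.

Below, $\sigma_{ij}$ exchanges two coordinates. We need one elementary formula. Let a reflection $\sigma$ of two orthonormal coordinates $(\zeta,\eta)$ have diagonal elements $(\kappa,-\kappa)$. Its mean in the normalized state $\zeta^{L-1}\eta$ is

$$\langle\sigma\rangle=\kappa^{L-2}(L-1-L\kappa^2).\tag{13}$$

*Case (3,0).* Only $C_1=C_2$ needs a bound. Let $\mathcal A$ be the antisymmetrizer and $Q$ the projector on $m_{12}=1$. The nonzero eigenvalues of $C_1=3\mathcal AQ\mathcal A$ are those of $3Q\mathcal AQ=Q(1-2\sigma_{23})Q$.

In degree $L$ the range of $Q$ is the single state $\zeta^{L-1}\eta$, with $\eta\propto\xi_1-\xi_2$ and $\zeta\propto\xi_1+\xi_2-2\xi_3$. Equation (13) with $\kappa=-1/2$ gives the eigenvalue $1-2(3L-4)(-1/2)^L$. For $L\ge3$ this is at most $9/4$, as required. Laughlin [13] solved this polarized three-electron problem without an ion.

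For four electrons we introduce the orthonormal relative coordinates

$$\tau_1=\tfrac12(\xi_1+\xi_2-\xi_3-\xi_4),\quad\tau_2=\tfrac12(\xi_1-\xi_2+\xi_3-\xi_4),\quad\tau_3=\tfrac12(\xi_1-\xi_2-\xi_3+\xi_4),$$

and the monomials $\tau_1^a\tau_2^b\tau_3^c$. Since $\xi_1-\xi_2=\tau_2+\tau_3$ and $\xi_3-\xi_4=\tau_2-\tau_3$, and similarly for the other two *pairings*,

$$m_{12}+m_{34}=b+c,\qquad m_{13}+m_{24}=a+c,\qquad m_{14}+m_{23}=a+b.\tag{14}$$

Permutations of electrons 2, 3, 4 permute the $\tau_i$, and $\sigma_{12}\sigma_{34}=(-1)^{b+c}$.

*Case (3,1).* Let electron 1 have spin down. The states are then determinants $\{a,b,c\}$ with distinct exponents. The only one with $L=3$ is $\Psi_c=\{0,1,2\}$, so let $L\ge4$.

Each pairing contains a pair with odd $m$. Both of its pairs can have $m\le2$ only if its sum in Eq. (14) is at most 3. All three sums are this small only in $\Psi_c$. Hence $C_1\le C_2\le5$, which suffices.

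To bound $C_0$, let $Q$ project on $m_{12}=0$, let $\mathcal A$ antisymmetrize electrons 2, 3, 4, and put $\Pi=(1-\sigma_{34})/2$. The nonzero eigenvalues of $C_0=3\mathcal AQ\mathcal A$ are those of $\Pi Q(1-2\sigma_{23})Q\Pi$. The range of $Q$ is spanned by $\zeta^{L-k}\eta^k$, where

$$\zeta=\frac{\xi_1+\xi_2+\xi_3-3\xi_4}{\sqrt{12}},\qquad\eta=\frac{\xi_1+\xi_2-2\xi_3}{\sqrt6}.$$

On these states $Q\sigma_{23}Q=(-1/2)^k$. The middle operator thus equals 2 for $k=1$ and is at most $5/4$ otherwise. It follows that $C_0\le\frac54+\frac34\langle\Pi\rangle$, with the mean taken in $\zeta^{L-1}\eta$.

Equation (13) with $\kappa=-1/3$ gives $|\langle\sigma_{34}\rangle|=(8L-9)/3^L<1/3$. Therefore $\langle\Pi\rangle<2/3$ and $C_0<7/4$.

*Case (2,2).* States with $S\ge1$ have the same $C_r$ as (3,1) states, whose bounds are smaller. For $S=0$ there are three singlet and three triplet pairs. The two pairs of a pairing are both singlets or both triplets.

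The number of pairs with $m=0$ in a pairing is therefore at most half its number of singlets, plus one if its sum in Eq. (14) vanishes. At most one sum vanishes, because $L=0$ is forbidden by antisymmetry. Thus $C_0\le3/2+1=5/2$ and $C_1\le C_0+3\le11/2$.

*Case (4,0).* Now $a,b,c$ are distinct and of equal parity, and $\Psi_c=\{0,2,4\}$. In every other determinant some sum exceeds 6. For those states $C_3=C_4\le5<43/8$. It remains to prove $C_1=C_2\le29/8$.

A pairing with $b+c=2$ contributes 2 to $C_1$. A pairing with $b+c=s\ge4$ contributes the projector on the two states $(m_{12},m_{34})=(1,s-1)$ and $(s-1,1)$. These are mirror images under $\tau_3\to-\tau_3$, so for exponents of a given parity only one normalized combination $\chi_s$ remains. Expanding $(\tau_2-\tau_3)(\tau_2+\tau_3)^{s-1}$, the weight of the normalized determinant $\{b,c\}$ in $\chi_s$ is

$$\frac{4(b-c)^2}{s\,2^s}\binom sb.\tag{15}$$

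The sum 2 occurs only in the determinant $e=\{0,2,c\}$, with $c=L-2$ even. On its orthogonal complement, the expectation of $C_1$ is at most 3. By Eq. (15),

$$\langle e|C_1|e\rangle=2+\frac{4c}{2^c}+\frac{(c-2)^2(c+1)}{2^{c+1}}.$$

For $c=6$, the state $e$ is the only one of its degree, and the value is $13/4$. For $c\ge8$ the value is at most $2+97/128$.

In the latter case the part of $C_1e$ orthogonal to $e$ has two terms. The term from $\chi_c$ consists of determinants containing 2 but not 0. The term from $\chi_{c+2}$ consists of determinants containing 0 but not 2. The two terms are orthogonal. Each has squared norm at most $y(1-y)\le1/4$, where $y$ is the corresponding weight (15). Since

$$\Big(\frac{29}8-2-\frac{97}{128}\Big)\Big(\frac{29}8-3\Big)=\frac{555}{1024}>\frac12,$$

the operator $29/8-C_1$ is positive in these sectors.

**Result 3.** *For $n\le4$, any spin populations, any field and any decreasing potentials, $\Psi_c$ is the unique highest LLL state. Its energy is given by Eq. (6) and Table I, and all other LLL levels lie at least $\delta$ below it.*

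Equation (9) carries this result over to the full Hamiltonian.

### E. How many electrons an ion can hold

We consider an ideal layer with either $n_\downarrow=0$ or $n_\uparrow-n_\downarrow\le1$. In this subsection lengths are in $\ell$ and energies in $e^2/\epsilon\ell$, so the cyclotron energy is $\sqrt\gamma$.

Let $v_a=(\rho^2+a^2)^{-1/2}$. This kernel is positive definite, and $\int(1/\rho-v_a)\,d^2\rho=2\pi a$. We write $I(\mu,\nu)=\iint v_a\,d\mu\,d\nu$.

*Upper bound.* By the conditional density bound of subsection A, replacing $1/\rho$ by $v_a$ lowers $\langle W\rangle$ by at most $gna/2$. Put $A=\langle v_a(\rho_{12})\rangle$.

We condition on the positions and spins of the first $k$ electrons, an idea borrowed from correlation rounding [14]. Let $\mu$ be the empirical distribution of these $k$ positions, and $\nu$ the conditional distribution of the last electron. Permutation symmetry gives

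$$A=\langle I(\mu,\nu)\rangle,\qquad\langle I(\mu,\mu)\rangle\le A+\frac1{ka}.$$

Since $2I(\mu,\nu)\le I(\mu,\mu)+I(\nu,\nu)$, we obtain $A\le\langle I(\nu,\nu)\rangle+1/(ka)$.

The density of $\nu$ is at most $g/[2\pi(n-k)]$. By the Riesz rearrangement inequality and the bathtub principle [15], its Coulomb energy is at most that of the uniform disc of radius $R=[2(n-k)/g]^{1/2}$. Thus $I(\nu,\nu)\le16/(3\pi R)$. Choosing $a=(n/gk)^{1/2}$ and adding the acceptor term,

$$E\le(2gn)^{1/2}+n^{3/2}\Big[\frac{c_g}{\sqrt{1-k/n}}+\sqrt{\frac gk}\,\Big],\qquad c_g=\frac{4\sqrt{2g}}{3\pi}.\tag{16}$$

With $k\approx n^{2/3}$, this reads $E\le c_gn^{3/2}+O(n^{7/6})$.

*Lower bound.* All means are now taken in $\Psi_c$. In the sector $M_0$ we have $K\ge\sqrt\gamma\,(1-|\Psi_c\rangle\langle\Psi_c|)$. The Cauchy–Schwarz inequality gives $V\ge h|\Psi_c\rangle\langle\Psi_c|$, with $h=\langle V^{-1}\rangle^{-1}$. Hence

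$$\mathcal E\ge\lambda_{M_0,1}\ge\min(\sqrt\gamma,\,h).\tag{17}$$

To estimate $h$, set $a=1$. Let $\varrho$ be the uniform disc of density $g/2\pi$ and total charge $n$, and let $\varphi=v_1*\varrho\le(2gn)^{1/2}$. Positive definiteness gives

$$V\ge X\equiv\sum_j\varphi(\rho_j)-\tfrac12I(\varrho,\varrho)-\tfrac n2 .$$

The density of $N$ compactly placed electrons of one spin is $(2\pi)^{-1}\mathrm{Prob}(\Gamma_N>\rho^2/2)$, where $\Gamma_N$ is a sum of $N$ independent unit exponential variables. Its $L^1$ distance from the corresponding disc is the mean of $|\Gamma_N-N|$, at most $\sqrt N$. Also, $I(\varrho,\varrho)/2\ge c_gn^{3/2}-gn/2$. Therefore

$$\bar X\equiv\langle X\rangle\ge c_gn^{3/2}-O(n).$$

In a determinant, the variance of $X$ is at most $n\sup\varphi^2\le2gn^2$. Jensen's inequality gives $V^{-2}\le nN_p^{-3}\sum_j\rho_j^2$. Since $\langle\sum_j\rho_j^2\rangle\le n(n+1)$, we have $\langle V^{-2}\rangle=O(n^{-3})$.

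For large $n$ we have $\bar X>0$, and $V\ge X$ implies $\bar X/V\le1+|X-\bar X|/V$. Averaging and using the Cauchy–Schwarz inequality gives $\bar X/h\le1+O(n^{-1/2})$. Thus $h\ge c_gn^{3/2}-O(n)$. We combine this with Eqs. (16) and (17).

**Result 4.** *Let*

$$n_*=\Big(\frac{9\pi^2\gamma}{32\,g}\Big)^{1/3}.\tag{18}$$

*There is a constant $C$ such that the following holds for large $\gamma$. For $n\le n_*-C\gamma^{2/9}$, the isolated $A^{n-}$ center exists below the next band, with energy $c_gn^{3/2}+O(n^{7/6})$. For $n\ge n_*+C\gamma^{1/6}$, the lowest band reaches or overlaps the next one.*

## III. COMPARISON WITH EXPERIMENT

We report no new measurements and confine ourselves to the consequences for the data of Ref. [3].

The four-electron states proposed there are covered by Result 3. For polarized electrons, the LLL energy is

$$E_c=u_0+u_1+u_2+u_3+\tfrac{29}8w_1+\tfrac74w_3+\tfrac58w_5,$$

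so a given well requires only seven averages of the potentials.

The interpretation in Ref. [3] assumes that each added electron costs more than the preceding one. Equation (12) confirms this for a finite well at strong fields, where the $n$th electron costs $[\alpha+(n-1)\beta]\ln\gamma+O(1)$. For $\alpha\approx\beta$ it also reproduces the factor of two between the second and first energies found there.

The ordering is not universal, however. For polarized electrons in an ideal layer, Table I gives the successive energies 1.253, 1.070, 1.232 and 1.414 in units of $e^2/\epsilon\ell$. The second electron then costs *less* than the first, whereas in the singlet state it costs 2.140. This may matter because boil-off is observed at filling factors below one, where the electrons are expected to be polarized.

For GaAs, $\gamma\approx0.16\,B$ with $B$ in tesla. In an unscreened ideal layer, the sufficient condition $E_c<\hbar\omega_c$ requires about 10 T for one electron, 33 T for two polarized electrons and 150 T for four. Finite width and screening lower these fields.

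Reference [3] quotes about 5 meV for the first electron at 7.6 T, and its unscreened calculation gives twice as much for the second. The sum is already comparable to $\hbar\omega_c\approx13$ meV. This rough estimate suggests that screening is essential if four-electron centers lie below the next band in these samples.

## IV. DISCUSSION

With exact axial symmetry, each sector of fixed $M$ has a discrete spectrum, so localized states exist for any $n$. In that sense the number of electrons is unlimited, as argued in Ref. [3]. Results 1–3 establish a stronger property. An isolated level survives every perturbation smaller than half its distance from the rest of the spectrum, including disorder that breaks the symmetry.

Result 4 shows where this protection ends. Once the repulsive energy exceeds $\hbar\omega_c$, the center has enough energy to break up while promoting one electron to the next Landau level. The rate of such a process is not calculated here.

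The results have the following limits.

- Like Ref. [3], we retain a single subband. The strong-field limits are statements about that model, and they describe a real well only while subband mixing is negligible.
- The existence threshold (4) is explicit, but the proof of Result 2 gives no useful estimate of the field at which the compact level becomes the highest.
- For $n\ge5$, we have not proved that $\Psi_c$ is the highest LLL state at every field, or in an ideal layer.
- The screening used in Ref. [3] produces Friedel oscillations, which our general assumptions exclude. Result 3 still applies if the computed $u_m$ and $w_m$ decrease.
- The Hall electric field is not included.

## V. SUMMARY

We have extended the theory of magneto-acceptors from a variational estimate for two electrons to an existence proof for any number, with all Landau levels included. The $A^{n-}$ center is the isolated top level of the lowest band. It is identified with the compact determinant for every $n$ in a finite well at strong fields. For $n\le4$ this determinant is the highest LLL state at any field, with an explicit energy. In an ideal layer, the number of electrons that an ion holds below the next Landau band is asymptotically $(9\pi^2\gamma/32g)^{1/3}$.
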